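\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\title{Aspherical homology 4-spheres from pairs of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short topological proof of the theorem of Ratcliffe and Tschantz that
there are infinitely many aspherical homology 4-spheres. The examples are made
by gluing together two copies of the product of two pairs of pants and nine
copies of the product of a circle and a knot exterior.
\end{abstract}

\section{Introduction}

In Problem 4.17 of R. Kirby's list \cite{Kirby}, W. Thurston asked whether a
4-manifold with the integral, or just the rational, homology of $S^4$ can be
aspherical. F. Luo \cite{Luo} settled the rational question in 1988.
J. Ratcliffe and S. Tschantz \cite{RT} settled the integral question with the
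following theorem, of which we give a new proof.
\begin{quote}
{\bf Theorem.} {\it There are infinitely many homotopy types of closed smooth
aspherical 4-manifolds with the integral homology of $S^4$. Infinitely many of
these types contain a Riemannian manifold of nonpositive sectional curvature.}
\end{quote}

The proof in \cite{RT} begins with a cusped hyperbolic 4-manifold assembled from
two ideal 24-cells. Its homology is found either from D. Ivan\v{s}i\'c's
identification of it with a link complement in $S^4$ \cite{Ivansic} or from its
cell structure. The Gromov--Thurston $2\pi$ theorem shows that long Dehn
fillings are aspherical, and a result of M. Anderson \cite{Anderson} shows that
there are infinitely many of them. B. Martelli \cite{Martelli} has since
described the link explicitly. We use none of this. Our proof of the first
assertion needs only basic algebraic topology, Whitehead's theorem on gluing
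aspherical spaces, and Grushko's theorem.

Truncating the corner of a product of two surfaces and then gluing along the
faces that remain is a technique of A. Edmonds \cite{Edmonds}, who applied it to
a product of punctured tori. The work closest to ours is that of
R.~\.{I}.~Baykur \cite{Baykur2}, which builds on \cite{Nash} and \cite{Baykur1}.
He glues two such blocks along their faces, after two torus surgeries in each,
to obtain aspherical exteriors of tori in $S^4$. These exteriors could be capped
off as in \S2 to give aspherical homology 4-spheres. That route requires an
analysis of the surgered blocks, and the exteriors are distinguished in
\cite{Baykur2} only up to diffeomorphism, by Seiberg--Witten invariants. Our
main observation is that no surgery inside the blocks is needed if pairs of
pants replace punctured tori: the glued manifold then has nine boundary tori and
first homology $\Z^9$, with a basis consisting of one circle from each torus.
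The use of a circle times a knot exterior in place of $T^2\times D^2$ is
familiar from the knot surgery of R. Fintushel and R. Stern \cite{FS}.

In \S2, we construct aspherical homology 4-spheres. In \S3, we show by a
fundamental group calculation that the construction gives infinitely many
homotopy types, which completes the proof of the first assertion. In \S4, we
change the gluing maps so as to obtain nonpositive curvature. In \S5, we record
a few properties of the examples.

\section{Capping off a doubled product of pairs of pants}

All homology groups have integer coefficients. We obtain asphericity from the
following form of Whitehead's theorem \cite{Whitehead},
\cite[Theorem 1B.11]{Hatcher}, which we call the {\it gluing principle}.
\begin{quote}
Let a compact connected manifold $Z$ be cut into pieces along finitely many
disjoint, connected, two-sided, properly embedded hypersurfaces. Suppose that
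the pieces and the hypersurfaces are aspherical, and that each hypersurface is
$\pi_1$-injective in the pieces on both of its sides. Then $Z$ is aspherical,
and each piece is $\pi_1$-injective in $Z$.
\end{quote}

The model for our construction is 3-dimensional. Glue together the exteriors of
two nontrivial knots in $S^3$ so that the longitude of each is the meridian of
the other. The result is aspherical by the gluing principle, and it is a
homology 3-sphere because each side kills the homology of the other. In
dimension four there is one more requirement, namely that the Euler
characteristic be two.

The plan is as follows. We build an aspherical 4-manifold $X$ with $\chi(X)=2$
whose boundary consists of $\pi_1$-injective 3-tori. We find one circle on each
torus so that these circles generate $H_1(X)$. We then attach to each torus a
circle times a knot exterior, with the longitude of the knot on the chosen
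circle.

\medskip
{\bf The manifold $X$.}
Let $P$ be a pair of pants, that is, a 2-sphere with three open disks removed.
Let $C_1,C_2,C_3$ be its boundary circles, with the boundary orientation. Their
classes have sum zero, and any two of them form a basis of $H_1(P)$. Choose
disjoint collars $C_i\times[0,2]$ of the circles $C_i=C_i\times\{0\}$, and let
$P'$ be $P$ with the three sets $C_i\times[0,1)$ removed.

The product $P\times P$ has nine corner tori $C_i\times C_j$, with neighborhoods
$C_i\times C_j\times[0,2]^2$. Let $W$ be obtained from $P\times P$ by removing
the nine sets
$$C_i\times C_j\times\{(y,z)\in[0,2]^2 : y^2+z^2<1\}.$$
Then $W$ is a deformation retract of $P\times P$, so $W$ is aspherical and
$\chi(W)=1$. The boundary of $W$ consists of six pairwise disjoint {\it faces}
$$A_i=C_i\times P',\qquad B_j=P'\times C_j\qquad(i,j=1,2,3),$$
and nine {\it bevels} $C_i\times C_j\times(\mbox{arc})$. The bevel with indices
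$i,j$ runs from $B_j$ to $A_i$. Let $F$ be the union of the six faces.

Let $X$ be the union of two copies $W_+$ and $W_-$ of $W$, glued along $F$ by
the identity. Then $X$ is a compact connected smooth 4-manifold. The two copies
of each bevel fit together to form a 3-torus
$$T_{ij}=C_i\times C_j\times S^1,$$
and these nine tori are the components of $\partial X$. Each face is aspherical,
and it is $\pi_1$-injective in $W$ because $C_i$ is $\pi_1$-injective in $P$.
Hence $X$ is aspherical by the gluing principle. As $\chi(F)=0$, we have
$\chi(X)=2$.

\medskip
{\bf The homology of $X$.}
Let $\alpha_i,\beta_j,\mu_{ij}$ be the classes of the three circle factors of
$T_{ij}$, with the last oriented to run from $B_j$ to $A_i$ in $W_+$. We use the
same symbols for their images in $H_1(X)$. The classes $\alpha_i$ and $\beta_j$
come from $H_1(W)=H_1(P)\oplus H_1(P)$, which has basis
$\alpha_1,\alpha_2,\beta_1,\beta_2$.

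The map $H_1(F)\to H_1(W)$ is onto. So in the reduced Mayer--Vietoris sequence
of $X=W_+\cup W_-$, the image of $H_1(F)$ in $H_1(W_+)\oplus H_1(W_-)$ is the
set of all pairs $(x,-x)$. This gives an exact sequence
\begin{equation}\label{MV}
0\longrightarrow H_1(W)\longrightarrow H_1(X)
\stackrel{\partial}{\longrightarrow}\widetilde H_0(F)\longrightarrow 0,
\qquad \partial\mu_{ij}=[A_i]-[B_j].
\end{equation}
The five differences $[A_i]-[B_j]$ with $i=3$ or $j=3$ form a basis of
$\widetilde H_0(F)\cong\Z^5$, since they are the edges of a tree whose vertices
are the six faces. Therefore the nine entries of the array
\begin{equation}\label{basis}
(\gamma_{ij})=
\begin{pmatrix}
\alpha_1&\beta_2&\mu_{13}\\
\beta_1&\alpha_2&\mu_{23}\\
\mu_{31}&\mu_{32}&\mu_{33}
\end{pmatrix}
\end{equation}
form a basis of $H_1(X)$. The entry $\gamma_{ij}$ is one of the circle factors
of $T_{ij}$.

The sequence (\ref{MV}) also shows that $\alpha_i,\beta_j,\mu_{ij}$ are linearly
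independent in $H_1(X)$ for each $i,j$. Indeed, $\alpha_i$ and $\beta_j$ are
independent in $H_1(W)$, and $\partial\mu_{ij}$ has infinite order. Since
$\pi_1(T_{ij})$ is abelian, it follows that $T_{ij}$ is $\pi_1$-injective in
$X$.

\medskip
{\bf The closed manifold.}
Call a compact connected smooth 3-manifold $E$ {\it admissible} if $\partial E$
is a torus and
\begin{enumerate}
\item[(a)] $E$ is aspherical and $\partial E$ is $\pi_1$-injective in $E$;
\item[(b)] $H_1(\partial E)$ has a basis $m,\ell$ such that $m$ generates
$H_1(E)$ and $\ell$ is zero in $H_1(E)$.
\end{enumerate}
The exterior of the trefoil, or of any nontrivial knot in $S^3$, is admissible.
The examples that we need are checked from scratch in \S3.

Let $E$ be admissible, and call $S^1\times E$ a {\it cap}. Attach one cap to
each $T_{ij}$ by a diffeomorphism $S^1\times\partial E\to T_{ij}$ that takes
$\ell$ to $\gamma_{ij}$. This is possible because both classes are primitive.
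The result is a closed smooth 4-manifold $M$. It is aspherical by (a) and the
gluing principle.

By (b), the first homology of each cap is carried by its connected boundary.
Hence $H_1(X)\to H_1(M)$ is onto, by the Mayer--Vietoris sequence. Each
$\gamma_{ij}$ dies in its cap, and the $\gamma_{ij}$ generate $H_1(X)$, so
$H_1(M)=0$. In particular, $M$ is orientable. Poincar\'e duality and the
universal coefficient theorem now show that $H_3(M)\cong H^1(M)=0$ and that
$H_2(M)\cong H^2(M)$ is free. The caps and the 3-tori have Euler characteristic
zero, so $\chi(M)=\chi(X)=2$, and therefore $H_2(M)=0$. Thus $M$ is an
aspherical homology 4-sphere.

Note that all we used about the classes $\gamma_{ij}\in H_1(T_{ij})$ is that
they are primitive and that together they generate $H_1(X)$.

\section{Explicit fundamental group calculations}

We now choose $E$ so that $\pi_1(M)$ needs many generators. We take the exterior
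of a regular fiber in one of H. Seifert's homology 3-spheres \cite{Seifert}.

Let $k$ be a positive integer and let $n=3k$. Let $a_1,\ldots,a_n$ be the first
$n$ primes, and let $N$ be their product. The numbers $N/a_r$ have no common
factor, so there are integers $b_1,\ldots,b_n$ with
\begin{equation}\label{bezout}
\sum_{r=1}^n b_r\,N/a_r=1.
\end{equation}
Reducing modulo $a_r$ shows that $b_r$ is prime to $a_r$. Let $D$ be a disk with
$n$ holes, and let $x_1,\ldots,x_n$ be loops around the holes whose product is
the outer boundary. Let $h$ be the circle factor of $D\times S^1$. Form $E_k$
from $D\times S^1$ by filling in the $r$th inner boundary torus, for each $r$,
with a solid torus whose meridian is $x_r^{a_r}h^{-b_r}$. Then
$$\pi_1(E_k)=\langle\, x_1,\ldots,x_n,h \mid [x_r,h]=1,\
x_r^{a_r}=h^{b_r}\ \ (r=1,\ldots,n)\,\rangle,$$
and the torus $\partial E_k$ has basis $h$ and $m=x_1\cdots x_n$.

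We check (a). Cut $D$ along $n-1$ arcs into $n$ annuli, one around each hole.
The products of these arcs with $S^1$ are annuli with core $h$. They cut $E_k$
into $n$ solid tori, and $h$ winds $a_r$ times around the $r$th one. By the
gluing principle, $E_k$ is aspherical and $h$ has infinite order. The image of
$m$ in
$$\pi_1(E_k)/\langle h\rangle=\Z/a_1*\cdots*\Z/a_n$$
is a cyclically reduced word of length $n>1$, so it has infinite order. Hence
$m^ph^q=1$ forces first $p=0$ and then $q=0$. Thus $\partial E_k$ is
$\pi_1$-injective.

We check (b). By (\ref{bezout}), in $H_1(E_k)$ we have
$$Nm=\sum_r (N/a_r)\,a_rx_r=\sum_r(N/a_r)\,b_rh=h.$$
So $\ell=h-Nm$ is zero in $H_1(E_k)$, and $m,\ell$ is a basis of
$H_1(\partial E_k)$. In $H_1(E_k)/\langle m\rangle$ we have $h=0$, and so
$a_rx_r=0$ for each $r$. Each $x_r$ is also minus the sum of the others, so it
is annihilated by $N/a_r$ as well as by $a_r$. Hence every $x_r$ is zero in this
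quotient, and $m$ generates $H_1(E_k)$. Thus $E_k$ is admissible.

Let $M_k$ be the aspherical homology 4-sphere made from $E_k$ in \S2, and single
out one of its caps. By van Kampen's theorem, killing the fundamental group of
the rest of $M_k$ leaves the group of that cap modulo the normal closure of its
boundary subgroup. So $\pi_1(M_k)$ maps onto
$$\langle\, x_1,\ldots,x_n\mid x_1^{a_1}=\cdots=x_n^{a_n}=x_1\cdots x_n=1\,
\rangle.$$
Adding the relations $x_1x_2x_3=1$, $x_4x_5x_6=1$, and so on, we see that
$\pi_1(M_k)$ maps onto a free product of $k$ triangle groups
$$\langle\, x,y,z\mid x^a=y^b=z^c=xyz=1\,\rangle,\qquad a,b,c\geq2.$$
Each of these is nontrivial, since it acts by rotations about the vertices of a
spherical or hyperbolic triangle with angles $\pi/a,\pi/b,\pi/c$. Grushko's
theorem \cite[\S IV.1]{LS} says that the least number of generators is additive
under free products. Therefore $\pi_1(M_k)$ cannot be generated by fewer than
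$k$ elements.

Each $\pi_1(M_k)$ is finitely generated, so no group occurs for infinitely many
$k$. Hence the manifolds $M_k$ fall into infinitely many homotopy types. This
proves the first assertion of the theorem.

\section{The geometry of the pieces}

To prove the second assertion, we give $X$ and the caps nonpositively curved
metrics with flat product collars and glue them by isometries. This is the
method that B. Leeb \cite{Leeb} used for 3-manifolds.

We first recall how to flatten an end of a surface. A hyperbolic cusp and a
punctured flat cone have metrics $dt^2+f(t)^2d\theta^2$, for $t\leq t_0$, with
$f(t)=e^t$ and $f(t)=t>0$, respectively. Given $0<c<f(t_0)$, there is a smooth
convex function $g$ on $(-\infty,t_0]$ that equals $f$ near $t_0$ and equals $c$
for all sufficiently negative $t$. To get it, take for $g'$ a smooth
nondecreasing function that vanishes far to the left, equals $f'$ near $t_0$,
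and has integral $f(t_0)-c$. The metric $dt^2+g(t)^2d\theta^2$ has curvature
$-g''/g\leq0$. Cutting off the resulting cylinder, we replace the end by a
boundary circle of any sufficiently small length, with a flat product collar as
long as we like.

Fix $k$, keep the notation of \S3, and let $\epsilon>0$ be small.

\medskip
{\bf The metric on $X$.}
Flatten the cusps of the hyperbolic thrice-punctured sphere. This gives $P$ a
nonpositively curved metric in which the collars $C_i\times[0,2]$ are flat
products and each $C_i$ has length $\epsilon$. The product metric on
$P\times P$ doubles to a nonpositively curved metric that is smooth away from
the nine corner tori. Near a corner torus, it is the product of
$C_i\times C_j$ and a flat cone of angle $\pi$ and radius $2$. Flatten each
punctured cone to a boundary circle of length $\epsilon\sqrt{N-1}$. We obtain a
nonpositively curved metric on $X$ with flat product collars, in which $T_{ij}$
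is the orthogonal product of circles $\alpha_i,\beta_j,\mu_{ij}$ of lengths
\begin{equation}\label{lengths}
\epsilon,\qquad \epsilon,\qquad \epsilon\sqrt{N-1}.
\end{equation}

\medskip
{\bf The metric on a cap.}
There is a hyperbolic polygon with angles $\pi/a_1,\ldots,\pi/a_n$ and one ideal
vertex \cite[Theorem 7.16.2]{Beardon}. Its double is an orbifold with one cusp.
Flatten the cusp to a boundary circle of length $L=\epsilon/\sqrt N$, and let
$U$ be the universal cover of the resulting orbifold. Then $U$ is a contractible
nonpositively curved surface with boundary. The orbifold group
$\pi_1(E_k)/\langle h\rangle$ acts on $U$ properly, cocompactly, and by
isometries. The nontrivial point stabilizers are the conjugates of the groups
$\langle x_r\rangle$, and $m$ translates a boundary line through the distance
$L$.

Define a homomorphism $\phi:\pi_1(E_k)\to\Z$ by $\phi(h)=N$ and
$\phi(x_r)=b_rN/a_r$. Then $\phi(m)=1$ by (\ref{bezout}). Put
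$\tau=L\sqrt{N-1}$, and let $\pi_1(E_k)$ act on $U\times\R$, with an element $x$
acting on $U$ as above and on $\R$ by translation through $\tau\phi(x)$. This
action is proper and cocompact. It is also free. Indeed, an element with a fixed
point is conjugate to some $x_r^ph^q$ with $pb_r+qa_r=0$, hence to a power of
$x_r^{a_r}h^{-b_r}=1$. The quotient is a compact nonpositively curved aspherical
3-manifold with a flat product collar, and it has the same fundamental group and
boundary subgroup as $E_k$. So it is admissible, and the argument of \S3 applies
to it unchanged. We use it as our $E_k$ from now on.

On the boundary plane, $m$ and $h$ act as translations by $(L,\tau)$ and
$(0,N\tau)$. Hence $w=\ell+m=h-(N-1)m$ acts as translation by
$(-(N-1)L,\tau)$. By the choice of $L$ and $\tau$, the basis vectors $m$ and $w$
are orthogonal, with lengths $\epsilon$ and $\epsilon\sqrt{N-1}$. Give the
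circle factor of the cap $S^1\times E_k$ length $\epsilon$. The boundary of the
cap is then the orthogonal product of the circles $S^1,m,w$, whose lengths are
those in (\ref{lengths}).

\medskip
{\bf The gluing.}
Let
$$(\nu_{ij})=
\begin{pmatrix}
\alpha_1&\beta_2&\beta_3\\
\beta_1&-\alpha_2&\beta_3\\
\alpha_3&\alpha_3&\beta_3
\end{pmatrix}.$$
The entry $\nu_{ij}$ is one of the two circle factors of length $\epsilon$ in
$T_{ij}$, up to orientation. So we can attach a cap to $T_{ij}$ by an isometry
that takes $m$ to $\nu_{ij}$ and $w$ to $\mu_{ij}$. The flat product collars
match, and we obtain a closed Riemannian 4-manifold $M_k'$ of nonpositive
sectional curvature. The class $\ell=w-m$ is taken to the primitive class
$\mu_{ij}-\nu_{ij}$. It remains to see that these nine classes generate
$H_1(X)$.

The map $X\to W$ that is the identity on both $W_+$ and $W_-$ splits the
sequence (\ref{MV}) and kills every $\mu_{ij}$. Hence $\partial$ is injective on
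the span of the $\mu_{ij}$, and so
$$\mu_{ij}=\mu_{i3}+\mu_{3j}-\mu_{33}\quad\mbox{in }H_1(X).$$
Now impose the nine relations $\mu_{ij}=\nu_{ij}$. For $i,j\leq2$ we get
$\nu_{ij}=\beta_3+\alpha_3-\beta_3=\alpha_3$, that is,
$$\alpha_1=-\alpha_2=\beta_1=\beta_2=\alpha_3.$$
Then $\alpha_3=-\alpha_1-\alpha_2=0$. Thus all the $\alpha_i$ and $\beta_j$
vanish in the quotient, and hence so do all the $\mu_{ij}$. The quotient is
therefore trivial.

By the last remark of \S2, the manifold $M_k'$ is an aspherical homology
4-sphere. The argument of \S3 does not depend on the gluing maps, so
$\pi_1(M'_k)$ needs at least $k$ generators. This proves the second assertion of
the theorem.

\section{Properties of the examples}

Let $M$ be any of the manifolds constructed above, and let $\pi=\pi_1(M)$. Then
$\pi$ is a finitely presented 4-dimensional Poincar\'e duality group with
$H_i(\pi)=0$ for $i=1,2,3$. By the gluing principle, $\pi$ contains
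$\pi_1(T_{ij})\cong\Z^3$, and it contains $\pi_1(P\times P)$, which is a product
of two free groups of rank two. In particular, $M$ has no metric of strictly
negative curvature. The universal cover of $M_k'$ is diffeomorphic to $\R^4$ by
the Cartan--Hadamard theorem.

As a complement to their theorem, Ratcliffe and Tschantz deduce from Anderson's
work \cite{Anderson} that infinitely many of their manifolds carry Einstein
metrics. That argument depends on their hyperbolic starting point, and we make
no such claim for the manifolds built here.

\begin{thebibliography}{99}

\bibitem{Anderson} M.T. Anderson,
Dehn filling and Einstein metrics in higher dimensions,
{\it J. Differential Geom.} {\bf 73} (2006), 219--261.

\bibitem{Baykur1} R.\.{I}. Baykur,
Exotic $S^2\times S^2$ candidates that are just fake,
arXiv:2610.04634 (2026).

\bibitem{Baykur2} R.\.{I}. Baykur,
Surface knots in $S^4$ with aspherical complements,
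arXiv:2612.07915 (2026).

\bibitem{Beardon} A.F. Beardon, {\it The Geometry of Discrete Groups},
Graduate Texts in Math., vol. {\bf 91}, Springer-Verlag, New York, 1983.

\bibitem{Edmonds} A.L. Edmonds,
Aspherical 4-manifolds of odd Euler characteristic,
{\it Proc. Amer. Math. Soc.} {\bf 148} (2020), 421--434.

\bibitem{FS} R. Fintushel and R.J. Stern, Knots, links, and 4-manifolds,
{\it Invent. Math.} {\bf 134} (1998), 363--400.

\bibitem{Hatcher} A. Hatcher, {\it Algebraic Topology},
Cambridge Univ. Press, Cambridge, 2002.

\bibitem{Ivansic} D. Ivan\v{s}i\'c,
Hyperbolic structure on a complement of tori in the 4-sphere,
{\it Adv. Geom.} {\bf 4} (2004), 119--139.

\bibitem{Kirby} R. Kirby, Problems in low dimensional manifold theory,
{\it Proc. Symposia Pure Math.} {\bf 32} (1978), 273--312.

\bibitem{Leeb} B. Leeb,
3-manifolds with(out) metrics of nonpositive curvature,
{\it Invent. Math.} {\bf 122} (1995), 277--289.

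\bibitem{Luo} F. Luo,
The existence of $K(\pi,1)$ 4-manifolds which are rational homology 4-spheres,
{\it Proc. Amer. Math. Soc.} {\bf 104} (1988), 1315--1321.

\bibitem{LS} R.C. Lyndon and P.E. Schupp, {\it Combinatorial Group Theory},
Springer-Verlag, Berlin, 1977.

\bibitem{Martelli} B. Martelli, Five tori in $S^4$, arXiv:2401.03460 (2024).

\bibitem{Nash} D. Nash, New homotopy 4-spheres,
{\it Pacific J. Math.} {\bf 256} (2012), 165--176.

\bibitem{RT} J.G. Ratcliffe and S.T. Tschantz,
Some examples of aspherical 4-manifolds that are homology 4-spheres,
{\it Topology} {\bf 44} (2005), 341--350; arXiv:math/0312436.

\bibitem{Seifert} H. Seifert, Topologie dreidimensionaler gefaserter R\"aume,
{\it Acta Math.} {\bf 60} (1933), 147--238.

\bibitem{Whitehead} J.H.C. Whitehead,
On the asphericity of regions in a 3-sphere,
{\it Fund. Math.} {\bf 32} (1939), 149--166.

\end{thebibliography}
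\end{document}
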